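\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtn}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Prescribing the Steklov spectrum]{Prescribing the Steklov spectrum under boundary and volume constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On an arbitrary compact Riemannian manifold with boundary, of dimension at least three, we consider the metrics that have the given volume element and agree with the given metric near the boundary. Every positive non-decreasing sequence obeying the Weyl law is the non-zero Steklov spectrum of such a metric, up to a relative error that is arbitrarily small, uniformly in the index. Any finite number of terms can be matched exactly. In particular, the first non-zero Steklov eigenvalue is unbounded at fixed volume and fixed boundary on every such manifold. We also find its optimal order of growth in terms of the distortion of the metric, with the exact constant for the Euclidean ball.
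\end{abstract}

\maketitle

\section{\bf Introduction}

Let $(M,g_M)$ be a compact connected Riemannian manifold of dimension $m=d+1$, with non-empty smooth boundary $\Sigma$. For a metric $g$ on $M$, the Dirichlet-to-Neumann map $\dtn_g$ sends a function on $\Sigma$ to the outward normal derivative of its harmonic extension. Its eigenvalues
$$0=\sigma_0(M,g)<\sigma_1(M,g)\leq\sigma_2(M,g)\leq\cdots$$
form the \emph{Steklov spectrum}, for which we refer to the surveys \cite{GiPo,CGGS}. If $g=g_M$ on $\Sigma$, they obey the Weyl law
\begin{equation}\label{eq:weyl}
\sigma_k(M,g)\sim Wk^{1/d},\qquad W=2\pi(\omega_d|\Sigma|)^{-1/d},
\end{equation}
where $\omega_d$ is the volume of the unit ball of $\R^d$. We ask what else can be said about the spectrum when the boundary geometry and the volume of $M$ are both fixed.

On a surface, $\sigma_1$ is bounded in terms of the topology and the boundary length; see Kokarev \cite{Ko}. For $m\geq3$, Colbois, El Soufi and Girouard \cite{CEG} made $\sigma_1$ arbitrarily large by conformal deformations that fix the boundary. By an inequality of Fraser and Schoen \cite{FS}, the volume then tends to infinity. One is led to ask whether
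$$S(M,g_M)=\sup\{\sigma_1(M,g)\,:\,g=g_M\text{ on }\Sigma,\ \Vol(M,g)=1\}$$
is always infinite for $m\geq 3$. Cianci and Girouard \cite{CG} proved this when $m\geq4$ and $\Sigma$ carries a suitable Killing field. Girouard and Polymerakis \cite{GP} proved it when $\Sigma$ is a connected Riemannian product. They also treated products $M=B\times F$ with $F$ closed and $\dim B>\dim F\geq 1$, where they could preserve the volume element. Sharp bounds within the class of warped products have since been obtained by Brisson, Colbois, Girouard, Gittins and Lagac\'e-Taylor \cite{BCGGL}. For general $M$, the weaker assertion that $\sigma_1(M,g)|\Sigma|_g\Vol(M,g)^{(2-m)/m}$ is unbounded, with no constraint on the boundary, is stated as a conjecture by Noutchegueme \cite[Conjecture 3.3]{No}.

A related line of work prescribes finitely many eigenvalues. For the Laplacian this was done by Colin de Verdi\`ere \cite{CdV86,CdV87}, and Lohkamp \cite{Lo} prescribed the volume as well. Jammes \cite{Ja} prescribed finitely many Steklov eigenvalues within a conformal class, without fixing the boundary metric or the volume.

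Our main result needs no structural hypothesis on $M$ or $\Sigma$, and it controls all eigenvalues at once. Call a smooth metric $g$ \emph{admissible} if $g=g_M$ in some neighborhood of $\Sigma$ and $dV_g=dV_{g_M}$ on $M$.

\begin{theorem}\label{thm:main}
Suppose that $m\geq3$. Let $0<a_1\leq a_2\leq\cdots$ be any sequence with $a_k\sim Wk^{1/d}$. For every $N\geq1$ and every $\eps>0$ there is an admissible metric $g$ such that
$$\sigma_k(M,g)=a_k\quad\text{for }1\leq k\leq N,$$
and
$$e^{-\eps}a_k\leq\sigma_k(M,g)\leq e^{\eps}a_k\quad\text{for all }k\geq1.$$
\end{theorem}

Every finite list $0<a_1\leq\dots\leq a_N$, with any multiplicities, is the beginning of such a sequence. We may also deform $g_M$ away from $\Sigma$ so that it has unit volume before applying the theorem. This answers the question above, and proves the conjecture of \cite{No}.

\begin{cor}\label{cor:large}
Every compact connected Riemannian manifold with boundary, of dimension $m\geq3$, carries admissible metrics with arbitrarily large $\sigma_1$. Moreover, $S(M,g_M)=+\infty$.
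\end{cor}

\begin{rem}
Theorem \ref{thm:main} fails for $m=2$, by \cite{Ko}. The asymptotic condition on $(a_k)$ is necessary, by \eqref{eq:weyl}. One cannot take $\eps=0$ either. Indeed, $\dtn_g-\dtn_{g_M}$ is smoothing for admissible $g$ \cite{LU}, so $\sigma_k(M,g)-\sigma_k(M,g_M)$ is bounded, whereas $a_k=\sigma_k(M,g_M)+\log k$ is allowed.
\end{rem}

Our second result measures how much a metric must be distorted to produce a large eigenvalue. It gives an independent and shorter proof of Corollary \ref{cor:large}. For $K>1$, let $S_k(K)$ be the supremum of $\sigma_k(M,g)$ over admissible metrics with $K^{-1}g_M\leq g\leq Kg_M$, and set
$$\tau_m(K)=1+\frac{\lfloor m/2\rfloor}{m}\Bigl(K+\frac1K-2\Bigr)\geq\frac K3 .$$

\begin{theorem}\label{thm:rate}
Suppose that $m\geq3$. For all $K>1$ and $k\geq1$,
$$\tau_m(K)\,\sigma_k(M,g_M)\leq S_k(K)\leq K\,\sigma_k(M,g_M).$$
The constant $\tau_m(K)$ is optimal: on the Euclidean unit ball, $S_1(K)=\tau_m(K)$.
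\end{theorem}

\subsection{Laminated metrics}
In place of the warped products of \cite{GP}, we use metrics that oscillate rapidly across the level sets of a function. These are the laminates of the theory of composite materials \cite{Mi}. When $m\geq 3$ there are two independent directions tangent to the layers. Oscillating between them lowers the volume and has almost no effect on harmonic functions. This leads to the following approximation result.

\begin{theorem}\label{thm:dtn}
Suppose that $m\geq3$, and let $h$ be any metric, of any volume, that equals $g_M$ near $\Sigma$. For every $\eps>0$ there is an admissible metric $g$ with
$$\|\dtn_g-\dtn_h\|_{L^2(\Sigma)\to L^2(\Sigma)}<\eps .$$
\end{theorem}

Two further ideas are borrowed. The iterated laminate behind Theorem \ref{thm:rate} is an adaptation of Schulgasser's optimal polycrystal \cite{Sc}. The exact prescription of the first $N$ eigenvalues follows Colin de Verdi\`ere's method of complete graphs and stable eigenvalues \cite{CdV86,CdV87}, which Jammes \cite{Ja} brought to the Steklov problem. To control the remaining eigenvalues, we couple the graph to a box whose spectrum is explicit. We then restore the boundary metric in many small steps, whose errors do not accumulate.

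\subsection{Plan}
Section \ref{sec:prelim} rewrites the problem in terms of conductivities and gives a convergence criterion. Laminates are studied in Section \ref{sec:laminates}, which contains the proofs of Theorems \ref{thm:rate} and \ref{thm:dtn}. Theorem \ref{thm:main} is proved in Section \ref{sec:prescription}.

\section{\bf Preliminary material}\label{sec:prelim}

From now on $m\geq3$. Gradients, inner products, Sobolev norms and the measures $dV$ on $M$ and $dS$ on $\Sigma$ refer to $g_M$. A \emph{field} is a bounded measurable field of symmetric endomorphisms of $TM$, and $I$ is the identity field. We write $X\otimes Y$ for the map $Z\mapsto\langle Y,Z\rangle X$.

\subsection{The Steklov spectrum of a conductivity}
For a field $A$, put
$$E_A(u,v)=\int_M\langle A\nabla u,\nabla v\rangle\,dV,\qquad E_A(u)=E_A(u,u).$$
A \emph{conductivity} is a smooth positive definite field. The formula
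\begin{equation}\label{eq:gA}
g_A=(\det A)^{\frac1{m-2}}\,g_M(A^{-1}\cdot,\cdot)
\end{equation}
is a bijection from conductivities to Riemannian metrics. The Dirichlet energy of $g_A$ is $E_A$, and $dV_{g_A}=(\det A)^{1/(m-2)}dV$. Thus $g_A$ is admissible exactly when $\det A\equiv1$ and $A=I$ near $\Sigma$.

A \emph{density} is a positive function $\beta\in C^\infty(\Sigma)$. We denote by $\langle\cdot,\cdot\rangle_\beta$ and $\|\cdot\|_\beta$ the inner product and norm of $L^2(\Sigma,\beta\,dS)$, and by $L^2_0(\beta)$ the subspace of functions of mean zero. Define
$$\sigma_k(A,\beta)=\inf_{\substack{V\subset H^1(M)\\ \dim V=k+1}}\ \sup_{u\in V\smallsetminus\{0\}}\frac{E_A(u)}{\|u\|_\beta^2},$$
and let $\sigma(A,\beta)$ be the sequence $(\sigma_k(A,\beta))_{k\geq1}$. For $f\in L^2_0(\beta)$ there is a unique $u\in H^1(M)$, with trace in $L_0^2(\beta)$, such that
\begin{equation}\label{eq:neumann}
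E_A(u,v)=\langle f,v\rangle_\beta\quad\text{for all }v\in H^1(M).
\end{equation}
The operator $G_{A,\beta}\colon f\mapsto u|_\Sigma$ is compact, self-adjoint and positive on $L^2_0(\beta)$. Its eigenvalues are $1/\sigma_k(A,\beta)$, $k\geq1$.

When $\beta=1$ we omit it from the notation. The numbers $\sigma_k(A)$ are then the eigenvalues of $\dtn_Af=\langle A\nabla u,\nu\rangle$, where $\nu$ is the outward unit normal and $u$ is the \emph{$A$-harmonic extension} of $f$, that is, $\dive(A\nabla u)=0$. The operator $\dtn_A$ is $\dtn_{g_A}$ multiplied by a positive smooth function, and the two are equal if $A=I$ on $\Sigma$. It is therefore a self-adjoint elliptic pseudodifferential operator of order one, whose principal symbol is positive and is determined by the values of $A$ on $\Sigma$. By the Weyl law for such operators \cite{Ho}, the limit
$$W(A)=\lim_{k\to\infty}k^{-1/d}\sigma_k(A)\in(0,\infty)$$
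exists and depends only on the values of $A$ on $\Sigma$. In particular $W(I)=W$.

\subsection{Comparison and convergence of eigenvalues}
For positive non-decreasing sequences of the same length, finite or infinite, let
$$\dist(a,a')=\sup_k|\log(a_k/a_k')|.$$
We write $a\sqcup b$ for the non-decreasing rearrangement of the union of two sequences, with multiplicities. Comparing counting functions gives $\dist(a\sqcup b,a'\sqcup b)\leq\dist(a,a')$. The min-max formula shows that
\begin{equation}\label{eq:comparison}
e^{-\gamma}A\leq A'\leq e^\gamma A\quad\Longrightarrow\quad\dist(\sigma(A),\sigma(A'))\leq\gamma,
\end{equation}
and in that case also $|\log (W(A')/W(A))|\leq\gamma$.

We need a much weaker notion of closeness as well. For a field $B$, define the seminorm
$$\|B\|_*=\sup\{|E_B(u,v)|\,:\,\|u\|_{C^3(M)}\leq1,\ \|v\|_{H^1(M)}\leq1\}.$$
Note that $\|B\|_*\leq C\|B\|_{L^2(M)}$.

\begin{prop}\label{prop:convergence}
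Let $A$ and $A_j$ be conductivities such that $\|A_j-A\|_*\to0$ and $C^{-1}I\leq A_j\leq CI$ for some $C$ independent of $j$.
\begin{enumerate}
\item[(a)] $G_{A_j}\to G_A$ in operator norm. Hence $\sigma_k(A_j)\to\sigma_k(A)$ for each $k$.
\item[(b)] If $A_j=A$ on a fixed neighborhood of\, $\Sigma$, then $\|\dtn_{A_j}-\dtn_A\|_{L^2\to L^2}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The operators $u\mapsto E_{A_j-A}(u,\cdot)$, from $H^1(M)$ to its dual, are uniformly bounded and tend to zero on each smooth function. They therefore tend to zero uniformly on precompact sets. For $f$ in the unit ball of $L^2_0(1)$, let $u$ and $u_j$ solve \eqref{eq:neumann} for $A$ and $A_j$. The $u_j$ are uniformly bounded in $H^1(M)$. The functions $u$ range over a precompact set, because the trace map is compact. Hence
$$\langle(G_A-G_{A_j})f,f\rangle=E_{A_j}(u_j,u)-E_A(u,u_j)=E_{A_j-A}(u,u_j)$$
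tends to zero uniformly in $f$.

(b) Let $\zeta\in C_c^\infty(M\smallsetminus\Sigma)$ be equal to $1$ near the supports of all the $A_j-A$. For smooth $f$ with $\|f\|_{L^2}\leq1$, let $u$ and $u+z_j$ be its $A$-harmonic and $A_j$-harmonic extensions. By interior regularity, $\|\zeta u\|_{C^3}$ is bounded independently of $f$. Since $z_j\in H^1_0(M)$,
$$E_{A_j}(z_j)=-E_{A_j}(u,z_j)=-E_{A_j-A}(\zeta u,z_j),$$
so $\|z_j\|_{H^1}\leq C\|A_j-A\|_*$. It follows that
$$\langle(\dtn_{A_j}-\dtn_A)f,f\rangle=E_{A_j-A}(u,u+z_j)=E_{A_j-A}(\zeta u,\zeta u+z_j)$$
tends to zero uniformly in $f$.
\end{proof}

A \emph{family} of conductivities is a map $T\mapsto A_T$ on a compact metric space, continuous for the $C^\infty$ topology, such that $A_T$ is independent of $T$ on a neighborhood of $\Sigma$. If the hypotheses of Proposition \ref{prop:convergence} hold uniformly in $T$ for $A_{T,j}$ and a family $A_T$, then so do its conclusions. To see this, let $T_j\to T$ and apply the proposition to the two sequences $A_{T_j,j}$ and $A_{T_j}$, both of which tend to $A_T$.

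\subsection{Volume elements}
We use Moser's theorem \cite{Mo} in the following form. Two smooth positive measures of equal mass on a closed connected manifold are related by a diffeomorphism isotopic to the identity. On $M$, two such measures that agree near $\Sigma$ are related by a diffeomorphism equal to the identity near $\Sigma$. The second statement has the same proof as the first, since the difference of the measures is the divergence of a vector field with compact support in $M\smallsetminus\Sigma$.

\section{\bf The Steklov spectrum of laminated metrics}\label{sec:laminates}

The constructions of this section rest on a special case of the classical lamination formula \cite{Mi}: oscillations of the conductivity that are tangent to the layers average out.

\begin{lemma}\label{lem:laminate}
Let $U\subset M\smallsetminus\Sigma$ be open and let $\phi\in C^\infty(U)$ have no critical points. Let $p$ be a bounded measurable periodic function on $\R$, of mean zero. If $B$ is a smooth field with compact support in $U$ and $B\nabla\phi=0$, then $\|p(j\phi)B\|_*\to0$ as $j\to\infty$. The convergence extends to the $L^2$-closure of the set of such fields, and is uniform on compact subsets of this closure.
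\end{lemma}

\begin{proof}
Suppose first that $p$ is smooth, and let $P$ be a periodic primitive of $p$. Put $X=B\nabla u$ and $Y=\nabla\phi/|\nabla\phi|^2$. Since $X\phi=0$ and $Y\phi=1$, two integrations by parts give
\begin{align*}
\int_Mp(j\phi)\langle X,\nabla v\rangle\,dV&=-\int_Mp(j\phi)\,v\dive X\,dV\\
&=\frac1j\int_MP(j\phi)\dive\bigl(v(\dive X)Y\bigr)\,dV.
\end{align*}
Thus $\|p(j\phi)B\|_*\leq C(B,\phi)\|P\|_\infty/j$. This bound passes to general $p$ by mollification. The last assertion follows from $\|p(j\phi)B\|_*\leq C\|B\|_{L^2}$.
\end{proof}

We prove a version of Theorem \ref{thm:dtn} with parameters, since it will be needed in Section \ref{sec:prescription}.

\begin{prop}\label{prop:volume}
Let $(A_T)$ be a family of conductivities equal to $I$ near $\Sigma$, and let $\gamma>0$. There is a family $(A'_T)$, also equal to $I$ near $\Sigma$, such that for all $T$,
$$\Vol(M,g_{A'_T})=\Vol(M,g_M)\quad\text{and}\quad\|\dtn_{A_T'}-\dtn_{A_T}\|_{L^2\to L^2}<\gamma.$$
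\end{prop}

\begin{proof}
Write $V_0=\Vol(M,g_M)$. We first increase the volume. Fix an interior point, and let $0\leq\chi_r\leq1$ be a smooth function equal to $1$ on the ball of radius $r$ about this point and supported in the ball of radius $2r$. Put $A_T^r=(1+r^{1-m}\chi_r)A_T$. By \eqref{eq:gA}, the volume of the associated metric is at least $C^{-1}r^{-m/(m-2)}$. If $u$ is the $A_T$-harmonic extension of $f$, the Dirichlet principle and interior gradient estimates give
$$0\leq\langle(\dtn_{A^r_T}-\dtn_{A_T})f,f\rangle\leq E_{A_T^r-A_T}(u)\leq Cr\|f\|^2_{L^2},$$
uniformly in $T$. Taking $r$ small, we may assume that $\Vol(M,g_{A_T})>V_0$ for all $T$.

We now decrease the volume to $V_0$. Let $U\subset M\smallsetminus\Sigma$ be a disjoint union of open coordinate patches that has full measure. We regard the coordinates $x_1,\dots,x_m$ as functions on $U$. Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, such that $\{\chi<1\}$ has $g_{A_T}$-volume less than $V_0$ for every $T$. The function
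$$\theta\mapsto\int_M(1-\theta^2\chi^2)^{\frac1{m-2}}\,dV_{g_{A_T}}$$
is strictly decreasing on $[0,1]$. It is larger than $V_0$ at $0$ and smaller than $V_0$ at $1$. So it takes the value $V_0$ at a unique $\theta_T\in(0,1)$, which depends continuously on $T$.

Apply the Gram--Schmidt process to $\partial_{x_1},\partial_{x_2}$, for the inner product $\langle A_T^{-1}\cdot,\cdot\rangle$, to obtain vector fields $e_1,e_2$ on $U$. The fields
$$B_1=e_1\otimes e_1-e_2\otimes e_2,\qquad B_2=e_1\otimes e_2+e_2\otimes e_1$$
annihilate $\nabla x_3$. Define
$$A_{T,j}=A_T+\theta_T\chi\bigl(\cos(jx_3)B_1+\sin(jx_3)B_2\bigr).$$
The eigenvalues of $A_T^{-1/2}A_{T,j}A_T^{-1/2}$ are $1+\theta_T\chi$, $1-\theta_T\chi$ and $1,\dots,1$. Hence the $A_{T,j}$ are conductivities, with upper and lower bounds independent of $T$ and $j$, and $\det A_{T,j}=(1-\theta_T^2\chi^2)\det A_T$. In particular $\Vol(M,g_{A_{T,j}})=V_0$. By Lemma \ref{lem:laminate}, $\|A_{T,j}-A_T\|_*\to0$ uniformly in $T$. By Proposition \ref{prop:convergence}(b), we can take $A'_T=A_{T,j}$ with $j$ large.
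\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dtn}]
Write $h=g_A$ and apply Proposition \ref{prop:volume} to the single conductivity $A$. Moser's theorem gives a diffeomorphism $\Phi$, equal to the identity near $\Sigma$, such that $g=\Phi^*g_{A'}$ has volume element $dV$. This metric is admissible and $\dtn_g=\dtn_{A'}$.
\end{proof}

Moser's diffeomorphism does not respect bounds on the distortion. For Theorem \ref{thm:rate} we therefore keep the determinant equal to $1$ at every point.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The metrics in the definition of $S_k(K)$ correspond to the set $\mathcal A$ of conductivities with $\det A=1$, $K^{-1}I\leq A\leq KI$ and $A=I$ near $\Sigma$. The upper bound follows from \eqref{eq:comparison}. Let $\overline{\mathcal A}$ be the closure of $\mathcal A$ among fields, for the seminorm $\|\cdot\|_*$. By Proposition \ref{prop:convergence}(a), the lower bound will follow once we show that $\tau_m(K)I\in\overline{\mathcal A}$.

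First, $\overline{\mathcal A}$ contains every measurable field $A$ with $\det A=1$ and $K^{-1}I\leq A\leq KI$. Indeed, $\log A$ takes values in the convex set of trace-free symmetric endomorphisms of operator norm at most $\log K$, which contains $0$. Using cutoffs, and mollification in local orthonormal frames, we approximate $\log A$ in $L^2$ by smooth fields that take values in this set and vanish near $\Sigma$. Their exponentials lie in $\mathcal A$ and tend to $A$ in $L^2$.

Fix $0<\gamma<\log K$. Near each interior point there are coordinates in which $dV=dx_1\cdots dx_m$ and the vectors $\partial_{x_i}$ are orthonormal at that point. For $\lambda\in\R^m$, put $A[\lambda]=\sum_i\lambda_i\,\partial_{x_i}\otimes\partial_{x_i}$, so that $\det A[\lambda]=\lambda_1\cdots\lambda_m$. By Vitali's covering theorem, there is a disjoint union $U$ of such open patches that has full measure and on which
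\begin{equation}\label{eq:frozen}
e^{-\gamma}I\leq A[1,\dots,1]\leq e^\gamma I.
\end{equation}

Let $K'=e^{-\gamma}K$. Let $\lambda^0\in\R^m$ have $\lfloor m/2\rfloor$ entries $K'$, as many entries $1/K'$, and one entry $1$ if $m$ is odd. The mean of its entries is $\tau=\tau_m(K')$. If $\lambda^i$ is not constant, choose two of its entries $\xi>\tau>\xi'$ and replace them by $\tau$ and $\xi+\xi'-\tau$ to obtain $\lambda^{i+1}$. After finitely many steps we reach $(\tau,\dots,\tau)$. Let $\mathcal F_i$ be the set of fields $x\mapsto A[\lambda(x)]$, where $\lambda(\cdot)$ is measurable and takes values among the permutations of $\lambda^i$. By \eqref{eq:frozen} and the first observation, $\mathcal F_0\subset\overline{\mathcal A}$.

We claim that $\mathcal F_{i+1}$ lies in the closure of $\mathcal F_i$. A field in $\mathcal F_{i+1}$ determines a finite measurable partition of $U$, on each piece $\Omega$ of which it equals $A[\lambda]$ for a fixed vector $\lambda$. By construction $\lambda=\theta\lambda'+(1-\theta)\lambda''$, where $0<\theta<1$ and $\lambda',\lambda''$ are permutations of $\lambda^i$ that differ by a transposition. As $m\geq3$, there is an index $l$ with $\lambda'_l=\lambda''_l$, and then $A[\lambda'-\lambda'']\nabla x_l=0$. Let $p$ be the $1$-periodic function equal to $1-\theta$ on $[0,\theta)$ and to $-\theta$ on $[\theta,1)$. Adding
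$$p(jx_l)\,\mathbf 1_\Omega\,A[\lambda'-\lambda'']$$
changes the field on $\Omega$ into one that equals $A[\lambda']$ or $A[\lambda'']$ at each point. Since $\mathbf 1_\Omega$ is an $L^2$-limit of functions in $C_c^\infty(U)$, Lemma \ref{lem:laminate} shows that the added term tends to zero as $j\to\infty$. Doing this on each piece proves the claim.

It follows that $A[\tau,\dots,\tau]\in\overline{\mathcal A}$. Letting $\gamma\to0$ and using \eqref{eq:frozen}, we obtain $\tau_m(K)I\in\overline{\mathcal A}$.

Finally, let $M$ be the Euclidean unit ball and let $A\in\mathcal A$. On the polytope $\{s\in\R^m:\sum s_i=0,\ |s_i|\leq1\}$, the convex function $\sum K^{s_i}$ is maximal at a vertex. At a vertex, at least $m-1$ coordinates equal $\pm1$. So there are $\lfloor m/2\rfloor$ coordinates of each sign, and one zero if $m$ is odd. Hence $\tr A\leq m\tau_m(K)$. The Euclidean coordinate functions have mean zero on $\Sigma$, and therefore
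$$\sigma_1(A)|\Sigma|\leq\sum_{i=1}^mE_A(x_i)=\int_M\tr A\,dV\leq m\tau_m(K)\Vol(M)=\tau_m(K)|\Sigma|.$$
Since $\sigma_1(M,g_M)=1$, this proves that $S_1(K)=\tau_m(K)$.
\end{proof}

\section{\bf Prescribed eigenvalues on arbitrary manifolds}\label{sec:prescription}

Fix $a=(a_k)$, $N$ and $\eps$ as in Theorem \ref{thm:main}. By increasing $N$ and then decreasing $\eps$, we may assume that
$$\alpha:=\frac12\Bigl(\frac1{a_N}-\frac{e^\eps}{a_{N+1}}\Bigr)>0.$$
Let $T_0$ be the diagonal matrix with entries $1/a_1,\dots,1/a_N$. For $0<r\leq\alpha$, let $\cB_r$ be the closed ball of radius $r$ about $T_0$ in the space of symmetric $N\times N$ matrices, with the operator norm.

\begin{defi}
An \emph{$(r,\delta)$-model} consists of a family of conductivities $(A_T)_{T\in\cB_r}$ and a density $\beta$ such that
\begin{enumerate}
\item[(M1)] $\sup_T\dist(\sigma(A_T,\beta),a)<\eps$;
\item[(M2)] $\sup_T\|G_{A_T,\beta}J-JT\|<\delta$ for some linear isometry $J\colon\R^N\to L^2_0(\beta)$.
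\end{enumerate}
\end{defi}

We first show that a sufficiently accurate model contains a member with the exact first $N$ eigenvalues. We then construct a model, and finally correct its boundary values and its volume.

\begin{prop}\label{prop:exact}
For each $r\in(0,\alpha]$ there is $\delta>0$ such that, in every $(r,\delta)$-model, some $T\in\cB_r$ satisfies $\sigma_k(A_T,\beta)=a_k$ for $1\leq k\leq N$.
\end{prop}

\begin{proof}
Assume that $\delta\leq\alpha/2$. Write $G=G_{A_T,\beta}$, and let $\lambda\geq1/a_N-\alpha$ be the least eigenvalue of $T$. By (M2), the $N$-th largest eigenvalue of $G$ is at least $\lambda-\delta$. By (M1), the next one is at most $e^\eps/a_{N+1}\leq\lambda-\alpha$. So the spectral projection $\Pi$ for the $N$ largest eigenvalues depends continuously on $T$.

The operator $X=(1-\Pi)J$ satisfies $\|GX-XT\|\leq\delta$. Hence
$$\lambda\|X\|\leq\|XT\|\leq(\lambda-\alpha)\|X\|+\delta,$$
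and $\|X\|\leq\delta/\alpha$. Put $H=J^*\Pi J=1-X^*X$. Then $\Pi JH^{-1/2}$ is an isometry from $\R^N$ onto the range of $\Pi$. Consequently the symmetric matrix
$$\Psi(T)=H^{-1/2}J^*\Pi GJH^{-1/2}$$
has eigenvalues $1/\sigma_k(A_T,\beta)$, $1\leq k\leq N$, and it is continuous in $T$. By (M2),
$$\Psi(T)=H^{1/2}TH^{-1/2}+O(\delta)=T+O(\delta),$$
with constants that depend only on $\alpha$ and $a_1$. For small $\delta$, the map $T\mapsto T_0+T-\Psi(T)$ therefore sends $\cB_r$ to itself. By Brouwer's theorem it has a fixed point, and there $\Psi(T)=T_0$.
\end{proof}

\subsection{A box and a graph}
For $\ell>0$, consider the box $Q_\ell=(-\ell,\ell)^d\times[0,\ell)$, with coordinates $(x,t)$, and its face $F_\ell=\{t=0\}$. Let $H_\ell$ be the space of $H^1$ functions on $Q_\ell$ that vanish on all the other faces. For $c>0$ and $v\in H_\ell$, put $\tilde v=(1+ct)v$. With $D$ the Euclidean gradient, we have
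$$(1+ct)^2|Dv|^2=|D\tilde v|^2-\partial_t\Bigl(\frac{c\,\tilde v^2}{1+ct}\Bigr).$$
Integrating and separating variables, we find that the min-max values on $H_\ell$ of the quotient
\begin{equation}\label{eq:box}
\frac{\int_{Q_\ell}(1+ct)^2|Dv|^2\,dx\,dt}{\int_{F_\ell}v^2\,dx}
\end{equation}
are $c+\xi_j/\ell$, $j\geq1$. Here $\xi_j=\sqrt{\lambda_j}\coth\sqrt{\lambda_j}$, and the $\lambda_j$ are the Dirichlet eigenvalues of $(-1,1)^d$. By the Weyl law for the cube, we can fix $\kappa>0$ such that $\kappa\xi_j\sim Wj^{1/d}$.

The next lemma says that, up to a small error, $a$ is obtained by inserting finitely many terms into the spectrum of a box.

\begin{lemma}\label{lem:split}
There exist $c>0$, an integer $n\geq N$ that exceeds the number of components of\, $\Sigma$, and a list $b=(b_1\leq\dots\leq b_n)$ with $b_k=a_k$ for $k\leq N$, such that the sequence $b'_j=\kappa(c+\xi_j)$ satisfies $\dist(b\sqcup b',a)<\eps/3$.
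\end{lemma}

\begin{proof}
For a positive integer $q$, let $c=Wq/\kappa$ and
$$n(j)=\lfloor(q+j^{1/d})^d\rfloor-j.$$
By the binomial formula, $n(j)$ is non-decreasing, $n(j)\geq q^d$, and $n(j)=o(j)$ for fixed $q$. As $q\to\infty$, the ratios of both $b'_j$ and $a_{j+n(j)}$ to $W(q+j^{1/d})$ tend to $1$, uniformly in $j\geq1$. Fix $q$, larger than $N$ and than the number of components of $\Sigma$, such that $|\log(b'_j/a_{j+n(j)})|\leq\eps/8$ for all $j$. Then choose $j_0$ such that $\log(a_{j+n(j)}/a_j)\leq\eps/8$ for $j\geq j_0$.

The indices $k(j)=j+n(\min\{j,j_0\})$ are strictly increasing, and $j\leq k(j)\leq j+n(j)$. Thus $|\log(b'_j/a_{k(j)})|\leq\eps/4$ for all $j$. These indices omit exactly $n=n(j_0)$ positive integers, among them $1,\dots,N$. Let $b$ consist of the terms of $a$ with the omitted indices.
\end{proof}

We realize $b$ by a network of highly conducting regions joined by tubes. We realize $b'$ by a box whose conductivity and density are multiplied by the same small factor, so that it hardly interacts with the network.

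\begin{prop}\label{prop:model}
There is $r\in(0,\alpha]$ such that, for every $\delta>0$, there exists an $(r,\delta)$-model whose density has mean $1$ on each component of\, $\Sigma$.
\end{prop}

\begin{proof}
Let $c$, $n$, $b$ and $b'$ be given by Lemma \ref{lem:split}.

\smallskip
\emph{Step 1: the network.}
Choose sets $Q^0,\dots,Q^n\subset M$ with disjoint closures, each the image of $Q_2$ under a boundary chart defined near $\overline{Q_2}$, such that every component of $\Sigma$ meets one of them. We identify $Q^0$ with $Q_2$. Put $P_0=Q_2\smallsetminus\overline{Q_1}$, and $P_i=Q^i$ for $i\geq1$. These are connected Lipschitz domains. Choose non-negative functions $\beta_i\in C_c^\infty(\Sigma\cap P_i)$, with $\mu_i=\int_\Sigma\beta_i\,dS>0$, such that $\beta^\circ=\sum_i\beta_i$ has mean $1$ on each component of $\Sigma$.

Since $m\geq3$, we can join every pair $P_i,P_j$, $i<j$, by pairwise disjoint arcs in $M\smallsetminus\Sigma$ that enter the two boxes as straight segments orthogonal to the faces $\{t=2\}$. Thickening the arcs gives disjoint embedded cylinders $Z_{ij}\cong[-1,2]\times\overline{\mathbb B}{}^d$, with coordinates $(s,\omega)$. We arrange that they are straight near these faces, that $\{s<0\}\subset P_i$ and $\{s>1\}\subset P_j$, and that $\{0<s<1\}$ avoids the closures of all the boxes. Let $B_{ij}\geq0$ be the smooth field defined by
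$$E_{B_{ij}}(u)=\int_{Z_{ij}}\zeta_1(s)\zeta_2(\omega)(\partial_su)^2\,ds\,d\omega.$$
Here $\zeta_1\in C_c^\infty(-1,2)$ and $\zeta_2\in C_c^\infty(\mathbb B^d)$ are non-negative, $\zeta_1=1$ on $[0,1]$, and $\int\zeta_2=1$.

By Lipschitz extension, there is a linear map $y\mapsto u_y$ from $\R^{n+1}$ to the Lipschitz functions on $M$ such that $u_y=y_i$ on $Q^i$, and $u_y=(1-s)y_i+sy_j$ on the part $0\leq s\leq1$ of $Z_{ij}$. We choose it so that $u_{(1,\dots,1)}\equiv1$.

\smallskip
\emph{Step 2: the weights.}
Give $\R^{n+1}$ the inner product $(y,y')=\sum\mu_iy_iy_i'$, with norm $|y|$. For $0\leq k\leq n$, let $\pi_k$ be the orthogonal projection onto $\{y_k=\dots=y_n\}$. These subspaces increase from the constants to $\R^{n+1}$. So, with $b_0=0$, the operator
$$L=\sum_{k=1}^n(b_k-b_{k-1})(1-\pi_{k-1})$$
has eigenvalues $0,b_1,\dots,b_n$. Since
$$|y-\pi_ky|^2=\sum_{k\leq i<j}\frac{\mu_i\mu_j}{\mu_k+\dots+\mu_n}(y_i-y_j)^2$$
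and $b_1>0$, we have $(Ly,y)=\sum_{i<j}w_{ij}(y_i-y_j)^2$ with all $w_{ij}>0$.

Identify $\R^N$ with a subspace of $\R^{n+1}$ by means of orthonormal eigenvectors for $b_1,\dots,b_N$. Let $L_T$ be equal to $T^{-1}$ on $\R^N$ and to $L$ on its orthogonal complement. Then $L_{T_0}=L$. As $L_T$ is self-adjoint and annihilates constants,
$$q_T(y):=(L_Ty,y)=\sum_{i<j}w_{ij}(T)(y_i-y_j)^2$$
for unique continuous functions $w_{ij}(T)$. Let $b(T)$ be the list of non-zero eigenvalues of $L_T$, and put $a(T)=b(T)\sqcup b'$. Fix $r\in(0,\alpha]$ so small that, on $\cB_r$, all the $w_{ij}(T)$ are positive and $\dist(b(T),b)\leq\eps/3$. Then
\begin{equation}\label{eq:aT}
\dist(a(T),a)\leq2\eps/3.
\end{equation}

\smallskip
\emph{Step 3: the model.}
Choose a conductivity $A_*$ with
$$\langle A_*\nabla u,\nabla u\rangle\,dV=\kappa(1+ct)^2|Du|^2\,dx\,dt\quad\text{on }Q_1,$$
and a non-negative $\beta_*\in C_c^\infty(F_2)$ with $\beta_*\,dS=dx$ on $F_1$. For small $\eta>0$, let $0\leq\chi_\eta\leq1$ be smooth, equal to $1$ on $\bigcup P_i$, and supported within distance $\eta^2$ of this set. Define
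$$A_T=\eta A_*+\eta^{-1}\chi_\eta I+\sum_{i<j}w_{ij}(T)B_{ij},\qquad\beta=\vartheta\,(\beta^\circ+\eta\beta_*+\eta^2).$$
Here $\vartheta=1+O(\eta)$ is the locally constant function on $\Sigma$ that gives $\beta$ mean $1$ on each component. Note that $A_T$ does not depend on $T$ near $\Sigma$.

Write $E=E_{A_T}$. In the rest of the proof, constants are independent of $\eta$, of $T$ and of the index $k$. The gradient of $u_y$ vanishes on the $P_i$, and the rest of the support of $\chi_\eta$ has volume $O(\eta^2)$. Therefore
\begin{equation}\label{eq:energy}
E_{B_{ij}}(u_y)=(y_i-y_j)^2,\qquad E_{\eta A_*+\eta^{-1}\chi_\eta I}(u_y)\leq C\eta\,q_T(y).
\end{equation}
We extend functions $v\in H_1$ by zero to $M$, and write $\|v\|^2=\int_{F_1}v^2\,dx$. On $F_1$ we have $\beta\,dS=\eta(1+O(\eta))\,dx$, while $\|u_y\|^2_\beta=(1+O(\eta))|y|^2$. Expanding the square gives
\begin{equation}\label{eq:mass}
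\|u_y+\eta^{-1/2}v\|_\beta^2=\bigl(1+O(\eta^{1/2})\bigr)\bigl(|y|^2+\|v\|^2\bigr).
\end{equation}

\smallskip
\emph{Step 4: upper bounds.}
Choose $\ell=1-O(\eta^2)$ such that $\chi_\eta=0$ on $Q_\ell$. On this box $A_T=\eta A_*$ and $u_y$ is constant. For $v\in H_\ell$, it follows from \eqref{eq:energy} that
$$E(u_y+\eta^{-1/2}v)\leq(1+C\eta)\bigl(q_T(y)+E_{A_*}(v)\bigr).$$
Using these test functions together with \eqref{eq:box} and \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:upper}
\sigma_k(A_T,\beta)\leq(1+C\eta^{1/2})\,a_k(T)\quad\text{for all }k\geq1.
\end{equation}

\smallskip
\emph{Step 5: lower bounds.}
Given $u\in H^1(M)$, put $y_i=\mu_i^{-1}\int_\Sigma u\beta_i\,dS$. The Poincar\'e inequality on $P_i$ gives
$$\|u-y_i\|^2_{H^1(P_i)}\leq C\int_{P_i}|\nabla u|^2\,dV\leq C\eta E(u).$$
By means of a fixed extension operator we obtain $\rho\in H^1(M)$, depending linearly on $u$, such that
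\begin{equation}\label{eq:rho}
\rho=u-y_i\ \text{ on each }P_i,\qquad\|\rho\|_{H^1}^2\leq C\eta E(u).
\end{equation}
On $Z_{ij}$, set $\Lambda_{ij}(u)=\int\zeta_2(\omega)\bigl(u(1,\omega)-u(0,\omega)\bigr)\,d\omega$. The Cauchy--Schwarz inequality and the trace inequality for $\rho$ give
\begin{equation}\label{eq:tube}
\Lambda_{ij}(u)^2\leq E_{B_{ij}}(u),\qquad|\Lambda_{ij}(u)-(y_j-y_i)|^2\leq C\eta E(u).
\end{equation}

The function $z=\eta^{1/2}(u-u_y-\rho)$ vanishes on every $P_i$. Hence $v=z\mathbf 1_{Q_1}$ belongs to $H_1$, and $\nabla v=\eta^{1/2}\nabla(u-\rho)$ on $Q_1$. Since
$$E(u)\geq\eta E_{A_*}(u)+\sum_{i<j} w_{ij}(T)E_{B_{ij}}(u),$$
we deduce from \eqref{eq:rho} and \eqref{eq:tube} that $q_T(y)+E_{A_*}(v)\leq(1+C\eta^{1/2})E(u)$. This in turn gives $\|z\|_{H^1}^2\leq C\|\nabla z\|_{L^2}^2\leq CE(u)$. So the pair $R=(\rho,\eta^{1/2}z)\in H^1(M)^2$ satisfies $\|R\|^2_{H^1}\leq C\eta E(u)$, and
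\begin{equation}\label{eq:lowerE}
q_T(y)+E_{A_*}(v)+\eta^{-1/2}\|R\|_{H^1}^2\leq(1+C\eta^{1/2})E(u).
\end{equation}

To estimate the boundary norm, write
$$u=(u_y+\eta^{-1/2}v)+\rho+\eta^{-1/2}(z-v).$$
The trace of $z-v$ vanishes on $F_1$ and on each $\Sigma\cap P_i$, and $\beta\leq2\eta^2$ almost everywhere else. Thus the last two terms have $\beta$-norm at most $C\|R\|_{L^2(\Sigma)}$. By \eqref{eq:mass} and Young's inequality,
\begin{equation}\label{eq:lowerM}
\|u\|_\beta^2\leq(1+C\eta^{1/4})\bigl(|y|^2+\|v\|^2+C\eta^{-1/4}\|R\|^2_{L^2(\Sigma)}\bigr).
\end{equation}

The map $u\mapsto(y,v,R)\in\R^{n+1}\oplus H_1\oplus H^1(M)^2$ is linear and injective. The min-max values of a direct sum are the union of those of the summands. Hence \eqref{eq:lowerE} and \eqref{eq:lowerM} imply
\begin{equation}\label{eq:lower}
\sigma_k(A_T,\beta)\geq(1-C\eta^{1/4})\,(a(T)\sqcup b'')_k\quad\text{for all }k\geq1,
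\end{equation}
where $b''=(b''_j)_{j\geq1}$ is the sequence of min-max values of the third summand. By the trace inequality and \eqref{eq:weyl}, $b''_j\geq C^{-1}\eta^{-1/4}j^{1/d}$.

The first $k$ terms of $a(T)\sqcup b''$ are at most $a_k(T)\leq Ck^{1/d}$. So at most $C\eta^{d/4}k$ of them come from $b''$, and
$$(a(T)\sqcup b'')_k\geq a_{k'}(T),\qquad k'=k-\lfloor C\eta^{d/4}k\rfloor.$$
The ratio $a_{k'}(T)/a_k(T)$ tends to $1$ as $\eta\to0$, uniformly in $k$ and $T$. Indeed, on any bounded range of indices we have $k'=k$ for small $\eta$, and for large indices we use that $a_k(T)\sim Wk^{1/d}$ uniformly in $T$. Together with \eqref{eq:upper} and \eqref{eq:lower}, this shows that $\sup_T\dist(\sigma(A_T,\beta),a(T))\to0$. By \eqref{eq:aT}, condition (M1) holds for small $\eta$.

\smallskip
\emph{Step 6: condition} (M2).
For $y'\in\R^N$, let $\iota y'$ be $u_{y'}$ minus its $\beta$-mean on $\Sigma$. Since $y'$ is orthogonal to the constants, this mean is $O(\eta)|y'|$. Viewed as a map $\R^N\to L^2_0(\beta)$, $\iota$ therefore satisfies $\iota^*\iota=1+O(\eta)$.

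Let $u\in H^1(M)$ have trace in $L^2_0(\beta)$, and define $y$ as in Step 5. By (M1), $\|u\|_\beta^2\leq CE(u)$. We have $E_{B_{ij}}(u_{y'},u)=(y'_j-y'_i)\Lambda_{ij}(u)$, so \eqref{eq:energy} and \eqref{eq:tube} give
\begin{equation}\label{eq:quasi1}
E(\iota y',u)=(L_Ty',y)+O(\eta^{1/2})|y'|E(u)^{1/2}.
\end{equation}
Moreover, $\int_\Sigma u_{y'}u\beta^\circ\,dS=(y',y)$, while $|\beta-\beta^\circ|\leq\beta$ and $\int_\Sigma|\beta-\beta^\circ|\,dS=O(\eta)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:quasi2}
\langle\iota y',u\rangle_\beta=(y',y)+O(\eta^{1/2})|y'|E(u)^{1/2}.
\end{equation}

Now let $u'$ solve \eqref{eq:neumann} for $A_T$ with $f=\iota y'$, and take $u=\iota Ty'-u'$. Apply \eqref{eq:quasi1} to $Ty'$ and \eqref{eq:quasi2} to $y'$. Since $L_TTy'=y'$, we get
$$E(u)=E(\iota Ty',u)-\langle\iota y',u\rangle_\beta\leq C\eta^{1/2}|y'|E(u)^{1/2}.$$
Hence $\|\iota T-G_{A_T,\beta}\,\iota\|\leq C\eta^{1/2}$. For small $\eta$, condition (M2) holds with $J=\iota(\iota^*\iota)^{-1/2}$.
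\end{proof}

\subsection{Restoring the boundary and the volume}
Changing a conductivity slightly in a very thin collar has two features. It moves the eigenvalues appreciably only at very high indices, and it leaves an exact Weyl law in force at still higher indices. This is why the errors from successive changes do not add up.

\begin{prop}\label{prop:boundary}
Let $r$ be as in Proposition \ref{prop:model}. For every $\delta>0$ there is an $(r,\delta)$-model with $\beta=1$ and $A_T=I$ near $\Sigma$.
\end{prop}

\begin{proof}
Start from the model of Proposition \ref{prop:model}. Apply Moser's theorem on each component of $\Sigma$, and extend the isotopy over a collar. This gives a diffeomorphism $\Phi$ of $M$ with $\Phi^*(\beta\,dS)=dS$ on $\Sigma$. Replace $A_T$ by the conductivity whose energy at $u\circ\Phi$ is $E_{A_T}(u)$. We obtain an $(r,\delta)$-model with density $1$, which we still denote by $(A_T)$.

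Put $A=A_{T_0}$ and $\eps_0=|\log(W(A)/W)|$. By (M1), $\eps_0<\eps$. Let $\gamma=(\eps-\eps_0)/3$. For $0\leq s\leq1$, let $\Gamma_s$ be the constant multiple of $(1-s)A+sI$ for which
$$W(\Gamma_s)=W(A)^{1-s}W^s.$$
By \eqref{eq:comparison}, this is a continuous path from $\Gamma_0=A$ to $\Gamma_1=I$. Choose $0=s_0<\dots<s_l=1$ such that $e^{-\gamma}\Gamma_{s_i}\leq\Gamma_{s_{i+1}}\leq e^\gamma\Gamma_{s_i}$ for each $i$.

We show by induction on $i$ that there is an $(r,\delta)$-model with density $1$ and $A_T=\Gamma_{s_i}$ near $\Sigma$. This holds for $i=0$. Suppose that $(A_T)$ is such a model for some $i<l$. Then $W(A_T)=W(\Gamma_{s_i})$, so
$$\lim_{k\to\infty}|\log(\sigma_k(A_T)/a_k)|\leq\eps_0.$$
By \eqref{eq:comparison}, the functions $T\mapsto\log\sigma_k(A_T)$ are equicontinuous, so the convergence is uniform on $\cB_r$. Choose $k_0$ such that $|\log(\sigma_k(A_T)/a_k)|\leq\eps_0+\gamma$ for all $k>k_0$ and all $T$.

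Let $0\leq\chi_j\leq1$ be smooth, equal to $1$ near $\Sigma$ and supported within distance $1/j$ of $\Sigma$. Set
$$A_{T,j}=(1-\chi_j)A_T+\chi_j\Gamma_{s_{i+1}}.$$
For large $j$ we have $A_T=\Gamma_{s_i}$ on the support of $\chi_j$, and hence $e^{-\gamma}A_T\leq A_{T,j}\leq e^\gamma A_T$. By \eqref{eq:comparison},
$$|\log(\sigma_k(A_{T,j})/a_k)|\leq\eps_0+2\gamma<\eps\quad\text{for all }k>k_0.$$
On the other hand, $A_{T,j}\to A_T$ in $L^2$, uniformly in $T$. By Proposition \ref{prop:convergence}(a), $G_{A_{T,j}}\to G_{A_T}$ in norm, uniformly in $T$. So for large $j$ the strict inequality in (M2) persists, and so does the one in (M1) for the indices $k\leq k_0$. Thus $(A_{T,j})$ is an $(r,\delta)$-model equal to $\Gamma_{s_{i+1}}$ near $\Sigma$. The case $i=l$ is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r$ from Proposition \ref{prop:model}, then $\delta$ from Proposition \ref{prop:exact}, and let $(A_T)$ be the $(r,\delta)$-model of Proposition \ref{prop:boundary}. Apply Proposition \ref{prop:volume} with a small $\gamma>0$. The resulting family $(A'_T)$ equals $I$ near $\Sigma$, and each metric $g_{A'_T}$ has the same volume as $g_M$. From $\|\dtn_{A_T'}-\dtn_{A_T}\|<\gamma$ we obtain $|\sigma_k(A'_T)-\sigma_k(A_T)|\leq\gamma$ for all $k$, and
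$$\|G_{A_T'}-G_{A_T}\|\leq\frac{\gamma}{\sigma_1(A_T)\,\sigma_1(A_T')}.$$
Since $\sigma_1(A_T)\geq e^{-\eps}a_1$, the family $(A_T')$ is again an $(r,\delta)$-model if $\gamma$ is small enough.

By Proposition \ref{prop:exact}, there is $T\in\cB_r$ with $\sigma_k(A'_T)=a_k$ for $1\leq k\leq N$. By (M1), $\dist(\sigma(A'_T),a)<\eps$. Finally, Moser's theorem provides a diffeomorphism $\Phi$, equal to the identity near $\Sigma$, such that $g=\Phi^*g_{A'_T}$ has volume element $dV_{g_M}$. The metric $g$ is admissible, and $\sigma_k(M,g)=\sigma_k(A'_T)$ for every $k$.
\end{proof}

\end{document}
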